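\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{nosep,leftmargin=1.8em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\begin{center}
  {\LARGE\bfseries
  A short proof of the thickness boundary\\[0.12em]
  for two-set radial projections\par}
  \vspace{0.4em}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let \(P\) be the product of the Cantor sets with digits \(0,\ldots,m\) in
base \(a\) and digits \(0,\ldots,n\) in base \(b\).  Yuuki proved that
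every radial projection of \(P\) has nonempty interior if
\(m/(a-1)+n/(b-1)\geq1\).  For multiplicatively independent bases below
this threshold, Yuuki also found an open set of observers and a family of
rational observers whose images are nowhere dense.  We give a short,
self-contained proof, with one elementary lemma for each side of the
threshold.  The conclusion below the threshold becomes stronger: no
observer sees an arc, and every observer outside \(P\) sees a compact
nowhere-dense set.
\end{abstract}

\section{Introduction and main results}

Fix integers \(a,b\geq3\), \(1\leq m\leq a-2\) and \(1\leq n\leq b-2\).
Let
\[
 K_{a,m}=\left\{\sum_{j=1}^{\infty}u_ja^{-j}:u_j\in\{0,\ldots,m\}\right\},
 \qquad
 c_a=\max K_{a,m}=\frac{m}{a-1},
\]
and let \(K_{b,n}\) and \(c_b\) be the corresponding objects in base
\(b\).  We study the compact set \(P=K_{a,m}\times K_{b,n}\).  The radial
image of a set \(E\subset\R^2\) from an observer \(O\) is
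\[
 \Pi_O(E)=\left\{\frac{z-O}{|z-O|}:z\in E\setminus\{O\}\right\}\subset S^1.
\]

\begin{theorem}[Thickness boundary]\label{thm:boundary}
Let \(O\) be any point of \(\R^2\).
\begin{enumerate}[label=(\roman*)]
\item If \(c_a+c_b\geq1\), then \(\Pi_O(P)\) has nonempty interior,
whether or not the bases are multiplicatively independent.
\item If \(c_a+c_b<1\) and \(\log a/\log b\notin\Q\), then \(\Pi_O(P)\)
has empty interior.  If also \(O\notin P\), then \(\Pi_O(P)\) is compact
and nowhere dense.
\end{enumerate}
\end{theorem}

This contains the main theorem of Yuuki \cite[Theorem~1.1]{Yuuki}.
Part~(i) is the same in both.  Part~(ii) of that theorem asserts a compact
nowhere-dense image for an explicit unbounded open set of observers, and
for rational observers dense in each of the four components of
\[
 \bigl(\R\setminus[0,c_a]\bigr)\times\bigl(\R\setminus[0,c_b]\bigr).
\]
Here the open set is all of \(\R^2\setminus P\), which includes every
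point of these four components, rational or not.  We thereby also
determine the set of bad observers, a problem left open in
\cite[Section~7]{Yuuki}.  For instance, \(K_{3,1}\times K_{5,1}\) is
Yuuki's counterexample to \cite[Conjecture~2.1]{YuRadial}, and the
conjectured conclusion fails for it at every observer.

The proof in \cite{Yuuki} obtains (i) from Astels' theorem on corner
cylinders, treating dependent and independent bases separately.  For (ii)
it develops two modular criteria, one for observers with eventually
constant residues and one for distant observers.  We keep Yuuki's basic
device, which is to perturb the slope \(a^p/b^q\) and reduce modulo one.
Our change is to cut \(P\) into narrow vertical slabs \emph{before}
choosing the perturbation.  On one slab the perturbation acts almost as a
translation, so it can cancel any residue.  A single estimate then
replaces both criteria.  For (i) we follow a line through nested
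rectangles, by the same argument for all bases and including the case
\(c_a+c_b=1\).  The only outside results used are the density of an
irrational rotation and Baire's theorem.

Passing from directions to slopes gives the following statement on
division sets.

\begin{corollary}\label{cor:division}
Suppose that \(c_a+c_b<1\) and \(\log a/\log b\notin\Q\).  For all real
\(\alpha,\beta\) with \(0\notin\alpha+K_{a,m}\), the set
\((\beta+K_{b,n})/(\alpha+K_{a,m})\) is compact and nowhere dense.
\end{corollary}

This removes the conditions on the anchors from
\cite[Theorem~3.1]{Yuuki}, and it includes the nowhere-denseness assertion
of \cite[Theorem~1.3]{Yuuki}, where \(c_a=c_b=11/24\).

Several other ingredients have precedents.  Lemma~\ref{lem:box} is a
special case of the gap lemma of Newhouse \cite{Newhouse} and Astels
\cite{Astels}, and our direct proof is the familiar descent adapted to
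these sets.  Subdivision arguments of this kind are applied to Cantor
quotients in \cite{ART}.  Yu \cite{YuRadial} used the gap lemma to find
radial interior from the origin, as a geometric form of an argument of
Erd\H{o}s, Graham, Ruzsa and Straus \cite{EGRS}.  Near coincidences
between powers of two independent bases also underlie the singular
convolutions of Nazarov, Peres and Shmerkin \cite{NPS}.  Splitting a set
into countably many small pieces is a standard step in visibility
problems; see, for example, \cite{SimonSolomyak}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Digit tails and boxes}

Separating the first \(p\geq0\) digits from the rest gives
\begin{equation}\label{eq:tails}
 a^pK_{a,m}\subset\Z+[0,c_a],
 \qquad\text{and likewise}\qquad
 b^qK_{b,n}\subset\Z+[0,c_b].
\end{equation}
The \emph{level-\(p\) intervals} of \(K_{a,m}\) are the sets
\[
 \sum_{j=1}^{p}u_ja^{-j}+[0,c_aa^{-p}],
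 \qquad u_j\in\{0,\ldots,m\}.
\]
They cover \(K_{a,m}\), and their left endpoints belong to it.  Since
\(m+c_a=ac_a\), each of them consists of \(m+1\) level-\((p+1)\) intervals
and the \(m\) open gaps between these.  Each gap has length
\((1-c_a)a^{-p-1}\).  A closed interval at least this long cannot lie
inside such a gap, so:
\begin{equation}\label{eq:gap}
 \parbox{0.82\textwidth}{if a closed interval of length at least
 \((1-c_a)a^{-p-1}\) meets a level-\(p\) interval \(I\), then it meets a
 level-\((p+1)\) interval contained in \(I\).}
\end{equation}
The same holds in base \(b\).  A \emph{\((p,q)\)-box} is the product of a
level-\(p\) interval of \(K_{a,m}\) and a level-\(q\) interval of
\(K_{b,n}\).  Every box meets \(P\).

\subsection{Density of slopes}

Suppose that \(\log a/\log b\notin\Q\).  The sequence \(p\log a\),
\(p\geq0\), then enters every open interval modulo \(\log b\) infinitely
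often.  Exponentiating, and allowing both signs, we find that
\begin{equation}\label{eq:density}
 \text{every real number is a limit of ratios \(\pm a^p/b^q\) with
 \(p,q\geq0\) and \(q\to\infty\).}
\end{equation}
Slope is a homeomorphism onto \(\R\) from each of the two open half-circles
of nonvertical directions.  In particular, a set of directions has empty
interior if its slopes omit a dense subset of \(\R\).

\section{A modular obstruction for every observer}\label{sec:thin}

In this section \(\gamma=1-c_a-c_b>0\) and \(\log a/\log b\notin\Q\).
Fix \(O=(X,Y)\).  For \(h\neq0\), define the slab
\[
 P_h=\left\{(x,y)\in P:
 \left|\frac{x-X}{h}-1\right|\leq\frac\gamma2\right\}.
\]
It is compact, and it does not contain \(O\) because \(\gamma<1\).

\begin{lemma}[Slabs]\label{lem:slab}
For each \(h\neq0\), the set \(\Pi_O(P_h)\) is compact and nowhere dense.
\end{lemma}

\begin{proof}
Take \(M=\pm a^p\) and \(N=b^q\) with \(p,q\geq0\), and put
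\[
 \ell(x,y)=N(y-Y)-M(x-X).
\]
By \eqref{eq:tails}, the values of \(\ell\) on \(P\), taken modulo one,
lie in an arc of length \(c_a+c_b=1-\gamma\).  Let
\(t\in[-\frac12,\frac12]\) represent the midpoint of the complementary
arc.  Then
\begin{equation}\label{eq:strip}
 |\ell(x,y)-t|\geq\frac\gamma2
 \qquad\text{for all }(x,y)\in P.
\end{equation}
Consider the line through \(O\) with slope
\[
 \lambda=\frac MN+\frac{t}{hN}.
\]
On this line \(\ell(x,y)=t(x-X)/h\).  A point of \(P_h\) on it would
therefore satisfy
\[
 |\ell(x,y)-t|=|t|\left|\frac{x-X}{h}-1\right|\leq\frac\gamma4,
\]
contrary to \eqref{eq:strip}.  So the line misses \(P_h\).

Since \(|\lambda-M/N|\leq b^{-q}/|h|\), the slopes obtained in this way
are dense in \(\R\), by \eqref{eq:density}.  Hence \(\Pi_O(P_h)\) has
empty interior.  It is a continuous image of the compact set \(P_h\), so
it is compact and nowhere dense.
\end{proof}

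Geometrically, \eqref{eq:strip} describes a strip free of points of \(P\).
We aim from \(O\) at the place where the centre line of the strip crosses
the middle of the slab.  The slab is so narrow that the ray passes through
it without leaving the strip.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(ii)]
A point \((x,y)\in P\) with \(x\neq X\) lies in \(P_h\) for every rational
\(h\) close enough to \(x-X\).  The points with \(x=X\) contribute at most
two directions.  By Lemma~\ref{lem:slab}, \(\Pi_O(P)\) is thus a countable
union of nowhere-dense subsets of \(S^1\), and Baire's theorem shows that
it has empty interior.  If \(O\notin P\), then \(\Pi_O(P)\) is also
compact, and hence nowhere dense.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:division}]
The division set is the set of slopes from \(O=(-\alpha,-\beta)\) to
\(P\).  The vertical line through \(O\) misses \(P\), so \(\Pi_O(P)\)
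meets each open half-circle of nonvertical directions in a compact
nowhere-dense set.  The division set is the union of homeomorphic images
of these two sets under the two slope maps onto \(\R\).
\end{proof}

\begin{remark}
The condition \(O\notin P\) cannot be deleted from the last assertion of
Theorem~\ref{thm:boundary}.  The points \((a^{-p},b^{-q})\), \(p,q\geq1\),
lie in \(P\), and by \eqref{eq:density} their directions from the origin
are dense in a quarter-circle.
\end{remark}

\section{Interior at and above the boundary}\label{sec:thick}

Now assume that \(c_a+c_b\geq1\).  The bases are arbitrary.

\begin{lemma}[Boxes]\label{lem:box}
Let \(L\) be a line of slope \(\lambda\) that meets a \((p,q)\)-box \(R\).
If
\[
 \rho=|\lambda|\,\frac{b^q}{a^p}
 \quad\text{lies in}\quad
 \left[\frac1b,\,a\right],
\]
then \(L\) meets \(P\cap R\).
\end{lemma}

\begin{proof}
Write \(R=I\times J\).  We find a smaller box satisfying the same
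hypotheses.

Suppose that \(a/b\leq\rho\leq a\).  The first coordinates of the points
of \(L\cap(\R\times J)\) form a closed interval that meets \(I\) and has
length
\[
 \frac{c_bb^{-q}}{|\lambda|}=\frac{c_ba^{-p}}{\rho}\geq(1-c_a)a^{-p-1}.
\]
By \eqref{eq:gap}, \(L\) meets a \((p+1,q)\)-box inside \(R\).  The new
ratio is \(\rho/a\in[1/b,1]\).

Suppose instead that \(1/b\leq\rho<a/b\).  The second coordinates of the
points of \(L\cap(I\times\R)\) form a closed interval that meets \(J\) and
has length
\[
 |\lambda|c_aa^{-p}=\rho c_ab^{-q}\geq(1-c_b)b^{-q-1}.
\]
By \eqref{eq:gap} in base \(b\), \(L\) meets a \((p,q+1)\)-box inside
\(R\).  The new ratio is \(b\rho\in[1,a)\).

Iteration gives nested boxes, all meeting \(L\).  Along this sequence
\(p+q\to\infty\), while \(b^q/a^p\) stays between two positive constants.
Hence both \(p\) and \(q\) tend to infinity, and the boxes shrink to a
point of \(R\).  Each box meets both of the closed sets \(L\) and \(P\),
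so this point belongs to both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(i)]
Choose \(z\in P\) differing from \(O\) in both coordinates, and let
\(\lambda_0\neq0\) be the slope from \(O\) to \(z\).  For each large
\(p\), choose \(q\geq0\) with
\[
 \frac2b\leq|\lambda_0|\,\frac{b^q}{a^p}<2,
\]
and let \(R\) be a \((p,q)\)-box containing \(z\).  As \(p\to\infty\),
also \(q\to\infty\), so \(R\) shrinks to \(z\).  Fix \(p\) so large that
\(O\notin R\) and every line through \(O\) that meets \(R\) has a slope
\(\lambda\) with \(\frac12\leq\lambda/\lambda_0\leq\frac32\).  For these
lines
\[
 \frac1b\leq|\lambda|\,\frac{b^q}{a^p}\leq3\leq a,
\]
so each of them meets \(P\cap R\) by Lemma~\ref{lem:box}.  As \(R\) is
convex and omits \(O\), such a line meets \(R\) on only one side of \(O\).
Thus \(\Pi_O(P)\) contains \(\Pi_O(R)\), which is a nondegenerate arc.
\end{proof}

\section{Discussion}

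We close with the scope of the two lemmas.

\begin{itemize}
\item Lemma~\ref{lem:slab} uses nothing about the digits beyond
\eqref{eq:tails}.  Part~(ii) therefore holds for any two compact sets
satisfying those inclusions, with \(c_a+c_b<1\) and independent bases.
\item In hindsight, the stronger form of (ii) could also be deduced by
applying \cite[Theorem~5.1]{Yuuki} to small boxes after rescaling.
Localizing at the start makes the residue windows and the distance
thresholds of that theorem unnecessary.
\item Multiplicative independence enters only through \eqref{eq:density}.
As in \cite{Yuuki}, dependent bases with \(c_a+c_b<1\) are not classified.
\item The positive-measure and self-product assertions of
\cite[Theorem~1.3]{Yuuki} rest on Fourier estimates.  They are separate
from the thickness boundary and are not reproved here.
\end{itemize}

\end{document}
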